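\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}} \def\sA{{\mathfrak A}}
\def\dC{{\mathbb C}} \def\dN{{\mathbb N}} \def\dR{{\mathbb R}}
\def\cD{{\mathcal D}} \def\cR{{\mathcal R}} \def\cV{{\mathcal V}} \def\cG{{\mathcal G}} \def\cJ{{\mathcal J}}
\def\bB{{\mathbf B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand\I{{\rm i}}
\newcommand\e{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
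\title[Prescribing $\dom T$, $\dom T^*$ and their intersection]
{Prescribing $\dom T$, $\dom T^*$ and their intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subspaces that occur as $\dom T\cap\dom T^*$ for a closed operator $T$ with given domain in an arbitrary Hilbert space. In a separable space and for unbounded $T$, these are precisely the operator ranges contained in $\dom T$. Each of them occurs for a maximal sectorial operator, and the numerical range can be confined to any open convex set that does not lie in a strip. We then prescribe $\dom T$ and $\dom T^*$ simultaneously and characterize the pairs that belong to maximal sectorial operators with Kato's square root property. This yields a converse of Kato's theorem on fractional powers: two dense operator ranges whose interpolation spaces with the Hilbert space agree for one exponent $\theta>\frac12$ are the domains of a maximal sectorial operator and its adjoint. For $\theta=\frac12$ this is false. Without the square root property, even all interpolation spaces with $\theta<1$ do not decide whether a pair occurs.
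\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems pull the domains of an operator and its adjoint in opposite directions. By von Neumann's theorem \cite{vN}, the domain of an unbounded selfadjoint operator in a separable space has trivial intersection with one of its unitary images; the non-separable case was settled by ter Elst and Sauter \cite{tES}. By Kato's theorem \cite{Ka61}, a maximal accretive operator $T$ satisfies $\dom T^\theta=\dom T^{*\theta}$ for $\theta<\frac12$. The corresponding equality for $\theta=\frac12$, the \emph{square root property}, was disproved by Lions \cite{Li} for maximal accretive and by McIntosh \cite{Mc} for maximal sectorial operators; further counter-examples and criteria are due to Gomilko \cite{Go} and Arlinski\u{\i} \cite{Ar}.

The intersection $\dom T\cap\dom T^*$ was studied systematically by Arlinski\u{\i} and Tretter \cite{AT20} for the following classes of closed operators:

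\smallskip
\begin{tabular}{rl}
(I) & maximal sectorial operators,\\
(II) & maximal accretive operators that are not sectorial,\\
(III) & operators with numerical range $\dC$ and non-empty resolvent set.
\end{tabular}
\smallskip

\noindent
In each class they exhibited seven types of behaviour. The intersection may be trivial, may have any finite dimension, infinite dimension and codimension, or closure of any finite codimension; it may be dense without being a core, or a proper core; and one may have $\dom T=\dom T^*$ for non-normal $T$. In \cite{AT23} they added criteria for the last equality. These results prescribe the size of the intersection. Here we ask for more: \emph{Which subspaces are equal to $\dom T\cap\dom T^*$, and which pairs of subspaces are equal to $(\dom T,\dom T^*)$?}

We answer the first question completely. Let $\cD$ be a proper dense operator range in a separable Hilbert space. Then \emph{every} operator range $\cR\subset\cD$ satisfies
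\begin{equation}\label{DR}
  \dom T=\cD,\qquad \dom T\cap\dom T^*=\cR
\end{equation}
for some $T$ in each of the classes (I), (II), (III), and no other subspace does (Theorem~\ref{main1}). In a non-separable space exactly one further condition, on cardinal numbers, is needed. The first six types in \cite{AT20} correspond to particular choices of $\cD$ and $\cR$. We also decide when $T$ can have compact resolvent. If only $\cR$ is prescribed and the space is separable, the numerical range of $T$ can be any open convex set not contained in a strip. Moreover, $\dom T^\theta\cap\dom T^{*\theta}$ can be trivial for all $\theta>\frac12$ at once.

For the second question write $\cD^{[\theta]}:=\dom A^\theta$, where $A\ge I$ is selfadjoint with $\dom A=\cD$. Kato's theorem restricts the pairs $(\cD_1,\cD_2)=(\dom T,\dom T^*)$ of class (I), and one may hope that it is the only restriction. The true picture is that the equality $\cD_1^{[\theta]}=\cD_2^{[\theta]}$ is

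\smallskip
\begin{tabular}{rll}
(a) & necessary & if $\theta<\frac12$ (Kato \cite{Ka61}),\\[1mm]
(b) & not necessary & if $\theta=\frac12$ (McIntosh \cite{Mc}),\\[1mm]
(c) & not sufficient & if $\theta=\frac12$ (Theorem \ref{ex1}),\\[1mm]
(d) & sufficient & if $\theta>\frac12$ (Corollary \ref{converse}).
\end{tabular}
\smallskip

\noindent
At the critical exponent we obtain an exact criterion (Theorem~\ref{main2}). Let $A,B\ge I$ be selfadjoint with $\dom A^{1/2}=\dom B^{1/2}$. Then $\dom A$ and $\dom B$ are the domains of a maximal sectorial operator and its adjoint if and only if there is one bounded operator $N$ with
\[
  \RE\big(N^*B^{1/2+\I s}A^{-1/2-\I s}\big)\ge I \quad\text{for all real $s$ near } 0 .
\]
This describes all pairs that belong to operators of class (I) with the square root property. We do not describe the pairs of the remaining maximal accretive operators, but we prove that no description in terms of the spaces $\cD_j^{[\theta]}$, $\theta<1$, exists (Theorem~\ref{ex2}).

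Several of our tools have predecessors. The perturbations used for \eqref{DR} are series built on the pattern of the finite rank singular perturbations in \cite[Ex.~3.5]{BMT} and \cite[Sect.~6]{AT20}, and the cardinality condition extends the one in \cite{tES}. The operator $B^{1/2}A^{-1/2}$ is a counterpart of the operator $T^{*1/2}T^{-1/2}$ in \cite{Go}. Our criterion is an analogue of local sectoriality for Toeplitz symbols \cite{DW}, and its proof uses an elementary case of the approximation idea behind Bost's Oka principle \cite{Bo}. The examples combine a lacunary diagonal operator with a Toeplitz operator, as in the version of McIntosh's counter-example in \cite{AuT}.

Section~\ref{sec:prel} collects facts on operator ranges and fractional powers. Section~\ref{sec:int} treats the intersection and Section~\ref{sec:pairs} the pair of domains; the two are independent of each other. Section~\ref{sec:ex} contains the counter-examples.

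\smallskip
{\bf Notations.} Throughout, $\sH$ is an infinite dimensional complex Hilbert space, not necessarily separable, whose scalar product $(\cdot,\cdot)$ is linear in the first argument. We write $W(T)$, $\sigma(T)$, $\rho(T)$ for numerical range, spectrum and resolvent set, $E_A$ for the spectral measure of a selfadjoint operator $A$, and $P_\sM$ for the orthogonal projection onto $\sM$. An operator in the algebra $\bB(\sH)$ of bounded operators is called invertible if it is bijective. The symbol $\dim$ denotes Hilbert space dimension, and $\dN=\{1,2,\dots\}$, $\dN_0=\dN\cup\{0\}$.

\section{Preliminaries on operator ranges and fractional powers}\label{sec:prel}

Here we fix the terminology and record the known results and two simple lemmas on which the later sections rely.

\smallskip
\emph{Numerical ranges.} An operator $T$ is \emph{accretive} if $\RE W(T)\ge0$, and \emph{sectorial} with semi-angle $\alpha<\frac\pi2$ if $W(T)\subset\{z:|\arg z|\le\alpha\}$. It is \emph{maximal} accretive or sectorial ($m$-accretive, $m$-sectorial) if in addition $-1\in\rho(T)$. If $T$ is closed, then a connected open set that is disjoint from $\overline{W(T)}$ and meets $\rho(T)$ lies in $\rho(T)$, see \cite[Thm.~V.3.2]{Ka}. In particular, an accretive operator with $0\in\rho(T)$ is $m$-accretive.

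An operator $Z\in\bB(\sH)$ is \emph{coercive} if $\RE Z\ge cI$ for some $c>0$; it is then invertible and sectorial. Conversely, a sectorial $Z\in\bB(\sH)$ satisfies $|(Zx,y)|^2\le C\RE(Zx,x)\RE(Zy,y)$, see \cite[Sect.~VI.1.2]{Ka}. Hence
\begin{equation}\label{coercive}
  Z\in\bB(\sH) \text{ invertible and sectorial}\quad\Longrightarrow\quad Z\text{ coercive}.
\end{equation}

\emph{Operator ranges.} An \emph{operator range} is a subspace of the form $\ran C$ with $C\in\bB(\sH)$; one can take $0\le C\le I$. The intersection of two operator ranges is an operator range. The dense operator ranges are the domains of closed densely defined operators or, equivalently, of selfadjoint operators $A\ge I$. For all this see \cite{FW}. For an operator range $\cR$ we set
\[
  \kappa(\cR):=\min\{\dim\sM^\perp:\ \sM\subset\cR \text{ is a closed subspace of }\sH\}.
\]
This cardinal is finite if and only if $\cR$ is closed and has finite codimension. In all other cases it equals $\aleph_0$ if $\sH$ is separable.

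\begin{lemma}\label{kappa}
If $A\ge0$ is selfadjoint, then $\kappa(\dom A)=\min_{r>0}\dim\ran E_A((r,\infty))$. If $T$ is closed, densely defined and unbounded, then $\kappa(\dom T\cap\dom T^*)\le\kappa(\dom T)$.
\end{lemma}

\begin{proof}
The inequality `$\le$' in the first claim follows from $\ran E_A([0,r])\subset\dom A$. If $\sM\subset\dom A$ is closed, then $\|Au\|\le r\|u\|$ on $\sM$ for some $r>0$. So $P_{\sM^\perp}$ is injective on $\ran E_A((r,\infty))$, which gives `$\ge$'.

By the polar decomposition, $E_{|T|}((r,\infty))$ and $E_{|T^*|}((r,\infty))$ have the same rank for $r>0$. For suitable $r$ this rank is the infinite cardinal $\kappa(\dom T)$. The intersection of the kernels of these two projections lies in $\dom T\cap\dom T^*$, and its orthogonal complement has dimension at most $2\kappa(\dom T)=\kappa(\dom T)$.
\end{proof}

\begin{lemma}\label{psi}
For every operator range $\cR$ there are $\Psi_n\in\bB(\sH)$, $n\in\dN$, with $\dim\overline{\ran\Psi_n}\le\kappa(\cR)$ and
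\begin{equation}\label{Rpsi}
  \cR=\Big\{u\in\sH:\ \sum_{n}\|\Psi_nu\|^2<\infty\Big\}.
\end{equation}
If $\sH$ is separable with orthonormal basis $(e_k)$, then \eqref{Rpsi} also holds with operators $\Psi_n=(\cdot,\psi_n)e_1$, where each $\psi_n$ is a finite linear combination of the $e_k$.
\end{lemma}

\begin{proof}
Let $\cR=\ran C$ with $0\le C\le I$, and put $\Pi_0:=P_{\ker C}$, $\Pi_n:=E_C((2^{-n},2^{1-n}])$. Then $u\in\cR$ if and only if $\Pi_0u=0$ and $\sum_n4^n\|\Pi_nu\|^2<\infty$. Choose a closed $\sM\subset\cR$ with $\dim\sM^\perp=\kappa(\cR)$. Since $u\in\cR$ is equivalent to $P_{\sM^\perp}u\in\cR$, we may take $\Psi_n:=(2^n\Pi_n+\Pi_0)P_{\sM^\perp}$.

In the separable case arrange the vectors $\Psi_n^*e_k$ in one sequence $(\psi_j')$. Then $u\in\cR$ if and only if $\sum_j|(u,\psi_j')|^2<\infty$. This condition does not change if $\psi_j'$ is replaced by any $\psi_j$ with $\|\psi_j-\psi_j'\|\le2^{-j}$.
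\end{proof}

\emph{Fractional powers.} We use the Heinz--Kato inequality \cite{KaH} in the following form. If $T_1,T_2$ are $m$-accretive and $K\in\bB(\sH)$ maps $\dom T_1$ into $\dom T_2$, then $K$ maps $\dom T_1^\theta$ into $\dom T_2^\theta$ for $\theta\in[0,1]$. Consequently, for a dense operator range $\cD=\dom A$, $A\ge I$, the space
\[
  \cD^{[\theta]}:=\dom A^\theta,\quad\theta\in[0,1],
\]
does not depend on the choice of $A$; it is the complex interpolation space $[\sH,\cD]_\theta$. Further,
\begin{equation}\label{heinz}
  \dom T^\theta=(\dom T)^{[\theta]},\qquad (X\cD)^{[\theta]}=X\cD^{[\theta]}
\end{equation}
for $m$-accretive $T$ and invertible $X\in\bB(\sH)$. If $\cD_1^{[\theta]}=\cD_2^{[\theta]}$ holds for one $\theta$, then it holds for all smaller exponents.

\section{Operators with prescribed $\dom T$ and $\dom T\cap\dom T^*$}\label{sec:int}

In this section we solve problem \eqref{DR}. All operators are obtained by perturbing a diagonal operator. The perturbation is small in every respect, yet its adjoint detects a given operator range.

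\begin{proposition}\label{pert}
Let $(e_k)_{k\in\cJ}$ be an orthonormal basis, let $T_0$ be the normal operator with $T_0e_k=\mu_ke_k$, and let $\lambda\in\rho(T_0)$. Let $0<d_k\le C(1+|\mu_k|)$ and
\[
  q[u]:=\sum_{k}d_k|(u,e_k)|^2,\quad u\in\dom T_0 .
\]
Suppose that $\kappa$ is an infinite cardinal and $\cJ'\subset\cJ$ is such that
\begin{enumerate}
\item[{\rm a)}] for every $r>0$ at least $\kappa$ indices $k\in\cJ'$ satisfy $d_k\ge r$;
\item[{\rm b)}] $\cR$ is given by \eqref{Rpsi}, where $\dim\overline{\ran\Psi_n}\le\kappa$ and $\|\Psi_nu\|^2\le c_n^2\,q[u]$, $u\in\dom T_0$, with constants $c_n\ge 0$.
\end{enumerate}
Then there is a closed operator $T$ with $\dom T=\dom T_0$, $\lambda\in\rho(T)$, $Te_k=\mu_ke_k$ for $k\notin\cJ'$, and
\begin{equation}\label{pertclaim}
  \dom T\cap\dom T^*=\cR\cap\dom T_0,\qquad |(Tu,u)-(T_0u,u)|\le\tfrac12q[u],\quad u\in\dom T_0 .
\end{equation}
\end{proposition}

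\begin{proof}
Choose $r_n>0$ with $\|\Psi_n\|r_n^{-1}\le2^{-n-1}$ and $c_nr_n^{-1/2}\le2^{-n-1}$. By a) and the upper bound for $d_k$, each of the sets
\[
  \{k\in\cJ':\ d_k\ge r_n,\ |\mu_k-\lambda|\ge r_n\},\quad n\in\dN,
\]
has at least $\kappa$ elements. They contain pairwise disjoint subsets $\cJ_n$ of cardinality $\kappa$. Indeed, well-order $\dN\times\kappa$ in order type $\kappa$ and select the indices one by one; at each step fewer than $\kappa$ have been used.

Let $P_n$ be the orthogonal projection onto the closed span of $\{e_k:k\in\cJ_n\}$. Let $V_n$ be a partial isometry with initial space $\overline{\ran\Psi_n}$ and range in $\ran P_n$. We define
\[
  T:=T_0+Q,\qquad Qu:=\sum_n\Psi_n^*V_n^*u,\qquad u\in\dom T:=\dom T_0 .
\]
Since $\|\Psi_n^*V_n^*u\|\le\|\Psi_n\|\,\|P_nu\|\le2^{-n-1}\|(T_0-\lambda I)u\|$, the series converges and $\|Q(T_0-\lambda I)^{-1}\|\le\frac12$. So $T$ is closed and $\lambda\in\rho(T)$. Clearly $Qe_k=0$ for $k\notin\cJ'$, and
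\[
  |(Qu,u)|\le\sum_n\|P_nu\|\,\|\Psi_nu\|\le\sum_nr_n^{-1/2}c_n\,q[u]\le\tfrac12q[u].
\]

A vector $u\in\dom T_0=\dom T_0^*$ lies in $\dom T^*$ if and only if there is $w\in\sH$ with
\[
  (v,w)=(Qv,u)=\sum_n(v,V_n\Psi_nu),\quad v\in\dom T_0 .
\]
The vectors $V_n\Psi_nu$ are pairwise orthogonal and have norms $\|\Psi_nu\|$. If $u\in\cR$, their sum is such a vector $w$. Conversely, if $w$ exists, the choice $v=e_k$, $k\in\cJ_n$, gives $P_nw=V_n\Psi_nu$. Thus $\sum_n\|\Psi_nu\|^2\le\|w\|^2$, i.e.\ $u\in\cR$.
\end{proof}

\begin{theorem}\label{main1}
Let $\cD\ne\sH$ be a dense operator range and let $\cR\subset\cD$ be a subspace. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] some closed operator $T$ satisfies \eqref{DR};
\item[{\rm (ii)}] $\cR$ is an operator range and $\kappa(\cR)\le\kappa(\cD)$;
\item[{\rm (iii)}] for every open convex set $\Omega\subset\dC$ that is not contained in a strip, some closed operator $T$ satisfies \eqref{DR}, $W(T)\subset\Omega$, $\sigma(T)\subset\overline\Omega$ and $\rho(T)\ne\emptyset$;
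\item[{\rm (iv)}] each of the classes {\rm (I), (II), (III)} contains an operator $T$ satisfying \eqref{DR}, and in class {\rm (I)} the semi-angle can be arbitrarily small.
\end{enumerate}
If $\sH$ is separable, the inequality in {\rm (ii)} holds automatically.
\end{theorem}

\begin{proof}
Each of (iii) and (iv) implies (i), and (i) implies (ii) by Lemma~\ref{kappa}. The last claim holds because $\kappa:=\kappa(\cD)$ is infinite.

Assume (ii) and let $\cD=\dom A$ with $A\ge I$. Replacing $A$ by its integer part, we may suppose that $Ae_k=a_ke_k$ for an orthonormal basis $(e_k)_{k\in\cJ}$. By Lemma~\ref{kappa}, for every $r$ at least $\kappa$ indices satisfy $a_k>r$. We take $\Psi_n$ from the first part of Lemma~\ref{psi}. Below we always have $d_k\ge1$, so condition b) of Proposition~\ref{pert} holds with $c_n=\|\Psi_n\|$.

(ii)$\Rightarrow$(iii). It suffices to treat $\Omega\ne\dC$. Since $\Omega$ is open, convex and unbounded, there is $\omega\in\dC$, $|\omega|=1$, with $\Omega+t\omega\subset\Omega$ for all $t\ge0$. As $\Omega$ lies in no strip parallel to $\omega$, it contains half-strips of arbitrarily large width. So for each $m\in\dN$ it contains an open disc of radius $m$, with centre $z_m$, say. Let $d_k$ be the largest integer $m\in[1,a_k]$ with $|z_m|\le a_k/2$, and $d_k:=1$ if there is none. Put
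\[
  \mu_k:=z_{d_k}+a_k\omega .
\]
Then $d_k\to\infty$ as $a_k\to\infty$. Moreover, $1+|\mu_k|$ is comparable to $a_k$, so that $\dom T_0=\cD$. Finally,
\begin{equation}\label{disc}
  \{z:|z-\mu_k|<d_k\}\subset\Omega,\quad k\in\cJ .
\end{equation}
Proposition~\ref{pert} with $\cJ'=\cJ$ and $\lambda\notin\overline\Omega$ yields an operator $T$ with \eqref{DR}.

Let $\{z:\RE(\eta z)>c\}$, $|\eta|=1$, be an open half-plane containing $\Omega$. By \eqref{disc} we have $\RE(\eta\mu_k)-c\ge d_k$. Hence, by \eqref{pertclaim},
\[
  \RE\big(\eta(Tu,u)\big)-c\ge q[u]-\tfrac12q[u]>0,\quad u\in\dom T,\ \|u\|=1 .
\]
Since $\Omega$ is the intersection of these half-planes, $W(T)\subset\Omega$. The set $\dC\setminus\overline\Omega$ is connected because $\Omega$ is not a strip, and it contains $\lambda\in\rho(T)$. Thus $\sigma(T)\subset\overline\Omega$.

(ii)$\Rightarrow$(iv). For class (I) apply (iii) to an open sector. For the other classes choose distinct indices $k_j$, $j\in\dN$, with $a_{k_j}\to\infty$ such that, for every $r$, the set $\cJ':=\cJ\setminus\{k_j:j\in\dN\}$ still contains at least $\kappa$ indices with $a_k>r$. For instance, take every second term of a sequence of distinct indices along which $a_k\to\infty$. Let $\lambda:=0$, $\mu_k:=d_k:=a_k$ for $k\in\cJ'$, $d_{k_j}:=1$, and
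\[
  \mu_{k_j}:=1+\I a_{k_j}\ \text{ for (II)},\qquad \mu_{k_j}:=\I^ja_{k_j}\ \text{ for (III)} .
\]
Proposition~\ref{pert} gives $T$ with \eqref{DR}, $0\in\rho(T)$ and $\mu_{k_j}\in W(T)$. In the first case $\RE\mu_k=d_k$ for all $k$, so $T$ is $m$-accretive by \eqref{pertclaim}, but it is not sectorial. In the second case the convex hull of the points $\mu_{k_j}$ is $\dC$, so $W(T)=\dC$.
\end{proof}

\begin{remark}
i) Strips have to be excluded in (iii). If $|\IM(Tu,u)|\le c\|u\|^2$ on $\dom T$, then $(Tu,v)-(u,Tv)$ is a bounded form by polarization. Hence $\dom T\subset\dom T^*$, i.e.\ $\cR=\cD$; compare \cite[Lemma~5.1]{Co}.

ii) For $\cR=\{0\}$, condition (ii) reads $\kappa(\cD)=\dim\sH$. By \cite{tES}, this is exactly the condition under which $U\cD\cap\cD=\{0\}$ for some unitary $U$.
\end{remark}

If the domain is not prescribed, the result takes the following form.

\begin{corollary}\label{alone}
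A subspace $\cR\ne\sH$ equals $\dom T\cap\dom T^*$ for some closed densely defined $T$ if and only if it is an operator range and not a closed subspace of finite codimension. In this case $T$ can be chosen in any of the classes {\rm (I), (II), (III)}. If $\sH$ is separable, it can in addition be chosen with compact resolvent if and only if $\cR$ is the range of a compact operator.
\end{corollary}

\begin{proof}
If $\dom T$ contains a closed subspace of finite codimension, then it is closed, and so $\dom T=\dom T^*=\sH$. This proves necessity.

Conversely, let $\cR=\ran C$ with $C\ge0$, and let $\sN:=\ker C$. If $\dim\sN<\infty$, put $C':=I_\sN$; in this case $\cR$ is not closed. Otherwise let $C'$ be the orthogonal sum of $\dim\sN$ copies of $\diag(1/n)$, acting in $\sN$; one copy suffices if $\sN$ is separable. Then $\cD:=\cR\oplus\ran C'$ is a proper dense operator range. In both cases Lemma~\ref{kappa} gives
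\[
  \kappa(\cD)=\min_{\varepsilon>0}\dim\ran E_C([0,\varepsilon))\ge\kappa(\cR),
\]
so Theorem~\ref{main1} applies.

By the closed graph theorem, a bounded operator whose range lies in the range of an injective compact operator is compact. Thus $C$ is compact if $T$ has compact resolvent. Conversely, if $\cR$ is the range of a compact operator, we may take $C$ compact. For separable $\sH$ the space $\cD$ is then the range of an injective compact operator, and hence the resolvent of $T$ is compact.
\end{proof}

\begin{theorem}\label{numran}
Let $\sH$ be separable and let $\cR$ be an operator range that is not a closed subspace of finite codimension. For every open convex set $\Omega\subset\dC$ that is not contained in a strip there is a closed densely defined operator $T$ with
\[
  \dom T\cap\dom T^*=\cR,\qquad W(T)=\Omega,\qquad \sigma(T)\subset\overline\Omega,\qquad\rho(T)\ne\emptyset .
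\]
\end{theorem}

\begin{proof}
By Corollary~\ref{alone} we may assume $\Omega\ne\dC$. Take $\cD\supset\cR$ as in its proof. From the proof of Theorem~\ref{main1} take $\mu_k$, $d_k$, $\lambda$ as for (iii), and $k_j$, $\cJ'$ as for (iv). Let $(w_m)$ be a dense sequence in $\Omega$ and choose $j_1<j_2<\dots$ with $a_{k_{j_m}}\ge|w_m|$. For $k=k_{j_m}$ redefine
\[
  \mu_k:=w_m,\qquad d_k:=\min\{1,{\rm dist}(w_m,\partial\Omega)\}.
\]
Then \eqref{disc} and condition a) of Proposition~\ref{pert} remain valid, and $\dom T_0\supset\cD\supset\cR$. Condition b) holds for the operators $\Psi_n$ in the second part of Lemma~\ref{psi}, since each of them involves only finitely many $e_k$. As before we obtain $T$ with $\dom T\cap\dom T^*=\cR$, $W(T)\subset\Omega$ and $\sigma(T)\subset\overline\Omega$. All $w_m$ are eigenvalues of $T$ and their convex hull is $\Omega$, so $W(T)=\Omega$.
\end{proof}

For $m$-accretive $T$, the space $\dom T^{1/2}\cap\dom T^{*1/2}$ is a core of $T^{1/2}$ by \cite[Thm.~5.1]{Ka61}. The case $\beta=\frac12$ of the next theorem shows that nothing of this survives for larger exponents.

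\begin{theorem}\label{frac}
Let $\sH$ be separable, let $\cD\ne\sH$ be a dense operator range and $\beta\in[\frac12,1)$. There is an $m$-sectorial operator $T$ with $\dom T=\cD$ and arbitrarily small semi-angle such that
\[
  \dom T^\theta=\dom T^{*\theta}\ \ (0\le\theta\le\beta),\qquad
  \dom T^\theta\cap\dom T^{*\theta}=\{0\}\ \ (\beta<\theta\le1).
\]
\end{theorem}

\begin{proof}
Let $\cD=\dom A$, $A\ge I$, and $\varepsilon\in(0,1)$. By von Neumann's theorem \cite[Satz~18]{vN} there is a unitary $U$ with $U\dom(\log A)\cap\dom(\log A)=\{0\}$. Set
\[
  Y:=\varepsilon U(I+\log A)^{-1},\qquad X:=I+A^{-\beta}Y,\qquad T:=X^*A .
\]
Then $X$ is invertible, $0\in\rho(T)$ and $\dom T^*=X^{-1}\cD$. For $u\in\cD$,
\[
  \big|(Tu,u)-\|A^{1/2}u\|^2\big|=|(A^{1-\beta}u,Yu)|\le\varepsilon\|A^{1/2}u\|^2,
\]
so $T$ is $m$-sectorial with semi-angle $\arcsin\varepsilon$. By \eqref{heinz}, $\dom T^\theta=\dom A^\theta$, while $u\in\dom T^{*\theta}$ if and only if $u+A^{-\beta}Yu\in\dom A^\theta$. For $\theta\le\beta$ the two conditions are equivalent. For $\theta>\beta$ they together imply $Yu\in\dom A^{\theta-\beta}\subset\dom(\log A)$, and hence $u=0$.
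\end{proof}

\section{Maximal sectorial operators with prescribed $\dom T$ and $\dom T^*$}\label{sec:pairs}

We say that a closed operator $T$ \emph{realizes} the pair $(\cD_1,\cD_2)$ if $\dom T=\cD_1$ and $\dom T^*=\cD_2$. If $T$ is $m$-accretive or $m$-sectorial, we may assume $0\in\rho(T)$ by passing to $T+I$. By \eqref{heinz}, an $m$-accretive $T$ has the square root property if and only if $\cD_1^{[1/2]}=\cD_2^{[1/2]}$.

Throughout this section $A,B\ge I$ are selfadjoint operators with
\begin{equation}\label{sqrt}
  \cD_1=\dom A,\qquad\cD_2=\dom B,\qquad\dom A^{1/2}=\dom B^{1/2}=:\cV .
\end{equation}
We denote by $\cG$ the group of all invertible $N\in\bB(\sH)$ with $N\cV=N^*\cV=\cV$, and by $M$ the invertible operator $B^{1/2}A^{-1/2}$. The first step is to parametrize all realizations.

\begin{lemma}\label{param}
The operators $T$ with $0\in\rho(T)$ that realize $(\cD_1,\cD_2)$ are precisely the operators $T=B^{1/2}NA^{1/2}$ with $N\in\cG$. Such an operator $T$ is $m$-sectorial if and only if $M^*N$ is coercive, and
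\begin{equation}\label{form}
  (Tu,u)=(Nx,Mx),\qquad x=A^{1/2}u,\ u\in\cD_1 .
\end{equation}
\end{lemma}

\begin{proof}
If $N\in\cG$, then $B^{1/2}NA^{1/2}$ is the inverse of $A^{-1/2}N^{-1}B^{-1/2}$. This bounded operator has range $A^{-1/2}\cV=\cD_1$, and its adjoint has range $B^{-1/2}\cV=\cD_2$. So $T$ realizes the pair.

Conversely, let $T$ realize the pair and $0\in\rho(T)$. Then $K:=TA^{-1}$ is invertible, and $K^*\supset A^{-1}T^*$ maps $\cD_2$ onto $\cD_1$. By \eqref{heinz}, $K^*\cV=\cV$. Hence $A^{1/2}K^*B^{-1/2}$ is bounded and invertible; let $N$ be its adjoint. On $\cV$ we have
\[
  N=B^{-1/2}KA^{1/2},\qquad N^*=A^{-1/2}T^*B^{-1/2},
\]
and both expressions map $\cV$ onto $\cV$. Thus $N\in\cG$ and $B^{1/2}NA^{1/2}=KA=T$.

Formula \eqref{form} is immediate. Since $x$ runs through the dense subspace $\cV$, the operator $T$ is sectorial if and only if $M^*N$ is. Now use \eqref{coercive}.
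\end{proof}

The task is therefore to find $N\in\cG$ for which $M^*N$ is coercive. We do this by analytic continuation and approximation.

\begin{lemma}\label{strip}
Let $A_1,A_2\ge I$ be selfadjoint, $\theta>0$, and let $K\in\bB(\sH)$ satisfy $K\dom A_1^\theta\subset\dom A_2^\theta$ and $K^*\dom A_2^\theta\subset\dom A_1^\theta$. Then $F(z):=A_2^zKA_1^{-z}$, $0\le\RE z\le\theta$, extends to a bounded, weakly continuous $\bB(\sH)$-valued function on the strip $|\RE z|\le\theta$ that is holomorphic in its interior.
\end{lemma}

\begin{proof}
Let $x$ and $y$ have bounded spectral support with respect to $A_1$ and $A_2$, respectively. The function $f(z):=(KA_1^{-z}x,A_2^{\bar z}y)$ is entire and bounded in the strip. On the two boundary lines $|f|\le C\|x\|\|y\|$, where $C$ is the larger of the norms of $A_2^\theta KA_1^{-\theta}$ and $A_1^\theta K^*A_2^{-\theta}$. These are finite by the closed graph theorem. By the three lines theorem the estimate holds in the whole strip, so $f(z)=(F(z)x,y)$ with $\|F(z)\|\le C$. Weak continuity and holomorphy follow by density. For $\RE z\ge0$ we obtain $F(z)=A_2^zKA_1^{-z}$ because the vectors $y$ form a core of $A_2^{\bar z}$.
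\end{proof}

In particular, $M(z):=B^zA^{-z}$ extends to the strip $|\RE z|\le\frac12$. We have $M(\frac12)=M$ and $M(z+\I s)=B^{\I s}M(z)A^{-\I s}$ for $s\in\dR$. The function $s\mapsto M(\I s)$ is norm continuous, whereas $s\mapsto M(\frac12+\I s)$ need not be.

Let $\sA$ be the unital $C^*$-algebra of all $X\in\bB(\sH)$ for which $s\mapsto A^{\I s}XA^{-\I s}$ is norm continuous. Let $\sA_0$ be the connected component of $I$ in its group of invertible elements. It is a group that is closed under taking adjoints.

\begin{lemma}\label{oka}
\begin{enumerate}
\item[{\rm i)}] $\cG\subset\sA$, and every coercive element of $\sA$ lies in $\sA_0$.
\item[{\rm ii)}] If $\dom A^\theta=\dom B^\theta$, then $M(\sigma)\in\sA_0$ for $0\le\sigma<\theta$.
\item[{\rm iii)}] Every element of $\sA_0$ is a norm limit of elements of $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The inclusion follows from Lemma~\ref{strip} with $A_1=A_2=A$. The segment from $I$ to a coercive operator consists of coercive operators, and an element of $\sA$ that is invertible in $\bB(\sH)$ is invertible in $\sA$.

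ii) By Lemma~\ref{strip}, $M(\cdot)$ is holomorphic for $|\RE z|<\theta$. So $A^{\I s}M(\sigma)A^{-\I s}=M(\I s)^*M(\sigma+\I s)$ is norm continuous in $s$, i.e.\ $M(\sigma)\in\sA$. The operators $M(\sigma)$ are invertible because $\dom A^\sigma=\dom B^\sigma$, and they form a norm continuous path starting at $I$.

iii) As in every unital Banach algebra, the elements of $\sA_0$ are finite products of exponentials $\e^X$, $X\in\sA$. It therefore suffices to approximate $\e^X$. The operators
\[
  X_n:=\sqrt{n/\pi}\int_\dR\e^{-ns^2}A^{\I s}XA^{-\I s}\,{\rm d}s
\]
converge to $X$ in norm. For $x,y$ with bounded spectral support with respect to $A$, put $f(z):=(XA^{-z}x,A^{\bar z}y)$. Shifting the contour gives
\[
  (X_nA^{-1/2}x,A^{1/2}y)=\sqrt{n/\pi}\int_\dR\e^{-ns^2}f(\tfrac12+\I s)\,{\rm d}s
  =\sqrt{n/\pi}\int_\dR\e^{-n(s+\I/2)^2}f(\I s)\,{\rm d}s .
\]
The right hand side is bounded by $\e^{n/4}\|X\|\|x\|\|y\|$. So $X_n$ acts boundedly in the Hilbert space $(\cV,\|A^{1/2}\cdot\|)$, and so does $X_n^*=(X^*)_n$. Hence $\e^{\pm X_n}$ and $\e^{\pm X_n^*}$ leave $\cV$ invariant. Thus $\e^{X_n}\in\cG$, and $\e^{X_n}\to\e^X$.
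\end{proof}

We can now prove the main result on pairs. In it, $\|\cdot\|_1$ is the trace norm.

\begin{theorem}\label{main2}
Assume \eqref{sqrt} and let $M_s:=B^{1/2+\I s}A^{-1/2-\I s}$, $s\in\dR$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $(\cD_1,\cD_2)$ is realized by an $m$-sectorial operator;
\item[{\rm (ii)}] there are $\delta>0$ and $N\in\bB(\sH)$ with $\RE(N^*M_s)\ge I$ for all $|s|\le\delta$;
\item[{\rm (iii)}] there are $\delta,c>0$ such that, for all finite families $x_j\in\sH$, $s_j\in[-\delta,\delta]$,
\[
  \Big\|\sum_j(\cdot,x_j)M_{s_j}x_j\Big\|_1\ge c\sum_j\|x_j\|^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $N\in\bB(\sH)$ write $N^{(s)}:=B^{-\I s}NA^{\I s}=M(-\I s)A^{-\I s}NA^{\I s}$. Since $M(\I s)$ is unitary and norm continuous, $N\in\sA$ if and only if $\|N^{(s)}-N\|\to0$ as $s\to0$. Moreover,
\begin{equation}\label{shift}
  (M_sx,Nx)=(My,N^{(s)}y),\qquad y=A^{-\I s}x .
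\end{equation}

(i)$\Rightarrow$(ii). By Lemma~\ref{param} there is $N\in\cG$ such that $M^*N$ is coercive. After scaling, $\RE(My,Ny)\ge2\|y\|^2$. As $N\in\sA$ by Lemma~\ref{oka}~i), claim (ii) follows from \eqref{shift}.

(ii)$\Rightarrow$(i). By \eqref{shift}, $\RE(My,N^{(s)}y)\ge\|y\|^2$ for $|s|\le\delta$. The strong integral $N_1:=\frac1{2\delta}\int_{-\delta}^\delta N^{(s)}\,{\rm d}s$ therefore satisfies
\begin{equation}\label{N1}
  \RE(My,N_1y)\ge\|y\|^2,\quad y\in\sH,\qquad \|N_1^{(s)}-N_1\|\le\|N\|\,|s|/\delta .
\end{equation}
In particular $N_1\in\sA$. We claim that $N_1\in\sA_0$.

For $\|x\|=1$ consider $h(z):=\RE(M(z)x,N_1x)$. By Lemma~\ref{strip}, this function is continuous for $|\RE z|\le\frac12$, harmonic in the interior, and bounded by a constant $C$ independent of $x$. By \eqref{shift} and \eqref{N1}, $h\ge\frac12$ on a segment $\Gamma=\{\frac12+\I s:|s|\le\delta_1\}$, where $\delta_1>0$ is independent of $x$. The harmonic measure $\omega(\sigma)$ of $\Gamma$ with respect to the strip, seen from $\sigma\in(0,\frac12)$, tends to $1$ as $\sigma\to\frac12$. So for some $\sigma<\frac12$ and all unit vectors $x$,
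\[
  h(\sigma)\ge\tfrac12\omega(\sigma)-C(1-\omega(\sigma))\ge\tfrac14 .
\]
Thus $N_1^*M(\sigma)$ is coercive. By Lemma~\ref{oka}~i), ii), both $N_1^*M(\sigma)$ and $M(\sigma)$ lie in $\sA_0$. Hence so do $N_1^*$ and $N_1$.

By Lemma~\ref{oka}~iii) there is $N_2\in\cG$ with $\|M\|\,\|N_2-N_1\|\le\frac12$. Then $M^*N_2$ is coercive by \eqref{N1}. By Lemma~\ref{param}, $B^{1/2}N_2A^{1/2}$ is $m$-sectorial and realizes $(\cD_1,\cD_2)$.

(ii)$\Leftrightarrow$(iii). The operators $K=\sum_j(\cdot,x_j)M_{s_j}x_j$ with $|s_j|\le\delta$ and $\sum_j\|x_j\|^2=1$ form a convex subset of the trace class, and $\tr(N^*K)=\sum_j(M_{s_j}x_j,Nx_j)$. Condition (iii) says that this set has positive distance from $0$. The dual of the trace class is $\bB(\sH)$. So, by the Hahn--Banach theorem, this holds if and only if some $N\in\bB(\sH)$ satisfies $\RE\tr(N^*K)\ge1$ on the set, which is (ii).
\end{proof}

The following consequence is the announced converse of Kato's theorem.

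\begin{corollary}\label{converse}
Let $\cD_1,\cD_2$ be dense operator ranges with $\cD_1^{[\theta]}=\cD_2^{[\theta]}$ for some $\theta\in(\frac12,1]$. Then $(\cD_1,\cD_2)$ is realized by $m$-sectorial operators with arbitrarily small semi-angle.
\end{corollary}

\begin{proof}
Condition \eqref{sqrt} holds, and $M\in\sA_0$ by Lemma~\ref{oka}~ii). Given $\varepsilon\in(0,1)$, Lemma~\ref{oka}~iii) provides $N\in\cG$ with $\|M^{-1}\|\,\|N-M\|\le\varepsilon$. Then $\big|(Nx,Mx)-\|Mx\|^2\big|\le\varepsilon\|Mx\|^2$. By \eqref{form}, the realization $B^{1/2}NA^{1/2}$ has semi-angle $\arcsin\varepsilon$.
\end{proof}

More generally, under the square root property realizability depends only on the interpolation spaces for a single exponent above $\frac12$.

\begin{corollary}\label{local}
Assume \eqref{sqrt}, and let $(\cD_1,\cD_2)$ be realized by an $m$-sectorial operator. If $\widetilde\cD_1,\widetilde\cD_2$ are dense operator ranges with $\widetilde\cD_j^{[\theta]}=\cD_j^{[\theta]}$, $j=1,2$, for some $\theta\in(\frac12,1]$, then $(\widetilde\cD_1,\widetilde\cD_2)$ is realized by an $m$-sectorial operator as well.
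\end{corollary}

\begin{proof}
Let $\widetilde A,\widetilde B\ge I$ be selfadjoint with domains $\widetilde\cD_1,\widetilde\cD_2$; they satisfy \eqref{sqrt}. The invertible operators
\[
  F_1(s):=A^{1/2+\I s}\widetilde A^{-1/2-\I s},\qquad F_2(s):=\widetilde B^{1/2+\I s}B^{-1/2-\I s}
\]
are norm continuous in $s$ by Lemma~\ref{strip}, and $\widetilde M_s=F_2(s)M_sF_1(s)$. Let $N$ be as in Theorem~\ref{main2}~(ii) and put $\widetilde N:=F_2(0)^{*-1}NF_1(0)$. Then $\widetilde N^*\widetilde M_s-F_1(0)^*N^*M_sF_1(0)\to0$ in norm as $s\to0$. So a multiple of $\widetilde N$ satisfies (ii) for the new pair.
\end{proof}

\section{Pairs of domains that belong to no maximal accretive operator}\label{sec:ex}

In this last section we show that Corollary~\ref{converse} fails for $\theta=\frac12$ and that Corollary~\ref{local} fails without the square root property.

Let $\sH=\ell_2(\dN_0)$ with standard basis $(e_k)$ and shift $Se_k=e_{k+1}$. We also view $S$ as multiplication by $z$ in the Hardy space of the unit disc. Let $(g_k)_{k\in\dN_0}$ be the non-decreasing sequence in which each integer $g\ge4$ occurs exactly $g^4$ times, and define
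\[
  \lambda_0:=1,\quad\lambda_{k+1}:=g_k\lambda_k,\qquad Ae_k:=\lambda_ke_k,\qquad\cD:=\dom A .
\]
We call $\Phi\in\bB(\sH)$ \emph{admissible} if $XA^{-1/2}=A^{-1/2}\Phi$ for an invertible $X\in\bB(\sH)$, and then we set $\cD_\Phi:=X^{-1}\cD$.

The weighted shift $S_0e_k:=g_k^{-1/2}e_{k+1}$ satisfies $S_0A^{-1/2}=A^{-1/2}S$ and $\|S_0\|=\frac12$. Hence $\varphi(S)$ is admissible, with $X=\varphi(S_0)$, whenever $\varphi$ has absolutely summable Taylor coefficients and no zeros in the open unit disc.

\begin{lemma}\label{model}
Let $\Phi$ be admissible.
\begin{enumerate}
\item[{\rm i)}] If $\Phi$ is accretive or sectorial, then $(\cD,\cD_\Phi)$ is realized by an $m$-accretive or $m$-sectorial operator, respectively.
\item[{\rm ii)}] If $(\cD,\cD_\Phi)$ is realized by an $m$-accretive operator $T$, then there are a bounded operator $N=\diag(n_k)+N'$ and $\gamma\ge0$ such that
\[
  \RE(Nx,\Phi x)\ge\gamma\|x\|^2,\quad x\in\sH,\qquad \liminf_{k\to\infty}|n_k|>0,\qquad\|N'P_m\|\le Cg_{m-1}^{-1/2},\quad m\in\dN,
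\]
where $P_m$ is the orthogonal projection onto the closed span of $\{e_k:k\ge m\}$. If $T$ is $m$-sectorial and $\Phi$ is invertible, we can take $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\cD$ and $x=A^{1/2}u$ we have $Xu=A^{-1/2}\Phi x$.

i) The operator $T:=X^*A$ realizes $(\cD,\cD_\Phi)$, has $0\in\rho(T)$, and satisfies $(Tu,u)=(Au,Xu)=(x,\Phi x)$.

ii) We may assume $0\in\rho(T)$. The operator $X^{*-1}T$ realizes $(\cD,\cD)$. By Lemma~\ref{param} with $B=A$, it equals $A^{1/2}NA^{1/2}$ with $N\in\cG$. Therefore
\[
  (Tu,u)=(A^{1/2}Nx,Xu)=(Nx,\Phi x).
\]
So $\Phi^*N$ is accretive. In the last case of the lemma it is coercive by \eqref{coercive}.

Let $n_k:=(Ne_k,e_k)$. Since $A^{1/2}NA^{-1/2}$ and $A^{1/2}N^*A^{-1/2}$ are bounded, we have, for $k\ge m$ and $j\ne k$,
\[
  |(Ne_k,e_j)|\le C'\min\{\lambda_j/\lambda_k,\lambda_k/\lambda_j\}^{1/2}\le C'g_{m-1}^{-1/2}\,2^{1-|j-k|}.
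\]
Schur's test gives the bound for $N'P_m$. In particular $\|Ne_k-n_ke_k\|\to0$, and so $\liminf|n_k|\ge\|N^{-1}\|^{-1}$.
\end{proof}

\begin{theorem}\label{ex1}
For $c>0$ let $\cD_c:=\cD_\Phi$ with $\Phi=\e^{cS}$. Then $\cD_c^{[\theta]}=\cD^{[\theta]}$ for all $\theta\le\frac12$, and the pair $(\cD,\cD_c)$ is realized
\begin{enumerate}
\item[{\rm i)}] by an $m$-sectorial operator if and only if $c<\frac\pi2$;
\item[{\rm ii)}] by an $m$-accretive operator if and only if $c\le\frac\pi2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Phi$ is invertible, $X$ maps $\dom A^{1/2}$ onto itself, and the first claim follows from \eqref{heinz}. We have $|\arg\e^{cz}|\le c$ for $|z|\le1$ if $c\le\frac\pi2$. So the `if' parts follow from Lemma~\ref{model}~i).

Conversely, let $N$ and $\gamma$ be as in Lemma~\ref{model}~ii). Insert $x=S^ky$ and use that $\Phi$ commutes with $S$. This gives
\begin{equation}\label{limit}
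  \RE\sum_{j\ge0}n_{k+j}\,y_j\overline{(\Phi y)_j}\ge\big(\gamma-o(1)\big)\|y\|^2,\quad k\to\infty,
\end{equation}
uniformly in $y\in\sH$. Fix a Banach limit and let $\nu$ be its value on the sequence $(n_k)$.

First take $y=e_0+\zeta e_1$, where $|\zeta|=1$ and $\zeta n_{k+1}=-|n_{k+1}|$. Then \eqref{limit} yields $\RE n_k+\RE n_{k+1}\ge c|n_{k+1}|-o(1)$. Hence $2\RE\nu\ge c\liminf|n_k|>0$, and so $\nu\ne0$.

Next keep $y$ fixed and apply the Banach limit to \eqref{limit}. By shift invariance, $\RE\big(\nu\,(y,\Phi y)\big)\ge\gamma\|y\|^2$. For $y=(z^j)_j$, $|z|<1$, we have $\Phi^*y=\e^{cz}y$. Thus $\RE(\nu\e^{cz})\ge\gamma$ for $|z|\le1$, and in particular
\[
  \RE(\nu\e^{\I t})\ge\gamma,\quad t\in[-c,c].
\]
Since $\nu\ne0$, this forces $c\le\frac\pi2$, and $c<\frac\pi2$ if $\gamma>0$.
\end{proof}

\begin{theorem}\label{ex2}
There are dense operator ranges $\cD'$, $\cD''$ with $(\cD')^{[\theta]}=(\cD'')^{[\theta]}$ for all $\theta<1$ such that $(\cD,\cD')$ is realized by an $m$-sectorial operator, while $(\cD,\cD'')$ is realized by no $m$-accretive operator.
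\end{theorem}

\begin{proof}
The operator $\Phi_0:=(I-S^2)^{1/2}$ is admissible with $X_0=(I-S_0^2)^{1/2}$, and it is sectorial with semi-angle $\frac\pi4$. By Lemma~\ref{model}~i), the space $\cD':=\cD_{\Phi_0}$ has the required property.

Let $\varepsilon_k:=\I^kg_k^{-1/2}\log g_k$ and
\[
  Y_\theta e_k:=e_k+\overline{\varepsilon_k}\,g_k^{\theta-1/2}e_{k+1},\quad 0\le\theta<1,\qquad E:=Y_{1/2}.
\]
Each $Y_\theta-I$ is a weighted shift whose weights tend to $0$, so it is quasinilpotent and $Y_\theta$ is invertible. Further, $Y_0A^{-\theta}=A^{-\theta}Y_\theta$. Hence $Y_0\cD^{[\theta]}=\cD^{[\theta]}$ for $\theta<1$, and $\Phi_1:=E\Phi_0$ is admissible with $X_1=Y_0X_0$. By \eqref{heinz}, the space $\cD'':=\cD_{\Phi_1}$ satisfies
\[
  (\cD'')^{[\theta]}=X_0^{-1}Y_0^{-1}\cD^{[\theta]}=X_0^{-1}\cD^{[\theta]}=(\cD')^{[\theta]},\quad\theta<1 .
\]

Suppose that an $m$-accretive operator realizes $(\cD,\cD'')$, and let $N$ be as in Lemma~\ref{model}~ii). Then $F:=\Phi_0^*E^*N$ is bounded and accretive, so
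\begin{equation}\label{accr}
  \|(F+F^*)x\|^2\le2\|F\|\,\big((F+F^*)x,x\big)\le4\|F\|\,\|F^*x\|\,\|x\|,\quad x\in\sH .
\end{equation}
For large $g$ let $\{m,\dots,m+\ell-1\}$, $\ell=g^4$, be the set of all $k$ with $g_k=g$. Consider the unit vectors
\[
  x_\pm:=\ell^{-1/2}\sum_{k=m}^{m+\ell-1}(\pm1)^ke_k .
\]
By the Cauchy--Schwarz inequality on the unit circle,
\[
  \|\Phi_0x_\pm\|^2\le\|(I-S^2)x_\pm\|=2\ell^{-1/2}=2g^{-2}.
\]
So $\|F^*x_\pm\|=\|N^*E\Phi_0x_\pm\|=O(g^{-1})$, and \eqref{accr} gives $\|Fx_\pm\|=O(g^{-1/2})$. We apply $\Phi_0^*$ once more and use $\|N'x_\pm\|=O(g^{-1/2})$ to obtain
\[
  \|(I-S^{*2})E^*\diag(n_k)\,x_\pm\|=O(g^{-1/2}).
\]
Let $m\le k\le m+\ell-4$. We have $(E^*w)_k=w_k+\varepsilon_kw_{k+1}$ and $\varepsilon_{k+2}=-\varepsilon_k$. So the $k$-th component of the last vector is
\[
  \ell^{-1/2}(\pm1)^k\big((n_k-n_{k+2})\pm\varepsilon_k(n_{k+1}+n_{k+3})\big).
\]
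Adding the squared moduli for both signs, we find
\[
  \frac1\ell\sum_{k=m}^{m+\ell-4}\Big(|n_k-n_{k+2}|^2+\frac{(\log g)^2}{g}\,|n_{k+1}+n_{k+3}|^2\Big)=O(g^{-1}).
\]
Consequently, by the parallelogram law,
\[
  \frac2\ell\sum_{k=m+1}^{m+\ell-4}|n_k|^2\le\frac1\ell\sum_{k=m+1}^{m+\ell-4}\big(|n_k-n_{k+2}|^2+|n_k+n_{k+2}|^2\big)=O\big((\log g)^{-2}\big).
\]
For $g\to\infty$ this contradicts $\liminf|n_k|>0$.
\end{proof}

\begin{open}
Describe the pairs $(\dom T,\dom T^*)$ for $m$-sectorial operators without the square root property, and for general $m$-accretive operators.
\end{open}

By Theorem~\ref{ex1} with $c=\frac\pi2$, the $m$-accretive operators realize strictly more pairs than the $m$-sectorial ones. By Theorem~\ref{ex2}, a solution of either problem must involve the two domains themselves and not only their interpolation spaces with $\sH$.

{\small
\begin{thebibliography}{99}

\bibitem{Ar} {\sc Arlinski\u{\i}, Yu.} On the Kato square root problem. arXiv:2105.03900 (2021).

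\bibitem{AT20} {\sc Arlinski\u{\i}, Yu., and Tretter, C.} Everything is possible for the domain intersection $\dom T\cap\dom T^*$. {\em Adv. Math. 374} (2020), 107383; arXiv:1911.05042.

\bibitem{AT23} {\sc Arlinski\u{\i}, Yu., and Tretter, C.} Maximal sectorial operators and invariant operator ranges. {\em J. Math. Anal. Appl. 528} (2023), 127475.

\bibitem{AuT} {\sc Auscher, P., and Tchamitchian, Ph.} Square root problem for divergence operators and related topics. {\em Ast\'erisque 249} (1998).

\bibitem{BMT} {\sc B\"ogli, S., Marletta, M., and Tretter, C.} The essential numerical range for unbounded linear operators. {\em J. Funct. Anal. 279} (2020), 108509.

\bibitem{Bo} {\sc Bost, J.-B.} Principe d'Oka, $K$-th\'eorie et syst\`emes dynamiques non commutatifs. {\em Invent. Math. 101} (1990), 261--333.

\bibitem{Co} {\sc Corso, R.} Maximal operators with respect to the numerical range. {\em Complex Anal. Oper. Theory 13} (2019), 781--800.

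\bibitem{DW} {\sc Douglas, R.~G., and Widom, H.} Toeplitz operators with locally sectorial symbols. {\em Indiana Univ. Math. J. 20} (1970), 385--388.

\bibitem{tES} {\sc ter Elst, A.~F.~M., and Sauter, M.} Nonseparability and von Neumann's theorem for domains of unbounded operators. {\em J. Operator Theory 75} (2016), 367--386.

\bibitem{FW} {\sc Fillmore, P.~A., and Williams, J.~P.} On operator ranges. {\em Adv. Math. 7} (1971), 254--281.

\bibitem{Go} {\sc Gomilko, A.~M.} On domains of definition of fractional powers of accretive operators. {\em Mat. Zametki 43} (1988), 229--236.

\bibitem{Ka61} {\sc Kato, T.} Fractional powers of dissipative operators. {\em J. Math. Soc. Japan 13} (1961), 246--274.

\bibitem{KaH} {\sc Kato, T.} A generalization of the Heinz inequality. {\em Proc. Japan Acad. 37} (1961), 305--308.

\bibitem{Ka} {\sc Kato, T.} {\em Perturbation theory for linear operators}. Springer, Berlin, 1995.

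\bibitem{Li} {\sc Lions, J.-L.} Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs. {\em J. Math. Soc. Japan 14} (1962), 233--241.

\bibitem{Mc} {\sc McIntosh, A.} On the comparability of $A^{1/2}$ and $A^{*1/2}$. {\em Proc. Amer. Math. Soc. 32} (1972), 430--434.

\bibitem{vN} {\sc von Neumann, J.} Zur Theorie der unbeschr\"ankten Matrizen. {\em J. Reine Angew. Math. 161} (1929), 208--236.

\end{thebibliography}
}
\end{document}
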